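# Classification of normal spherical varieties over a valuation ring of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubler and Soto classified normal toric varieties over a valuation ring of rank one by fans. We replace the torus by an arbitrary split reductive group and prove the Luna–Vust classification over such a ring: the normal models of a spherical homogeneous space correspond to admissible colored fans. The valued field is arbitrary, and so are its characteristics. As an application, we construct tropical compactifications of subvarieties of spherical homogeneous spaces over valued fields.

## 1. Introduction

Spherical varieties are the non-abelian counterpart of toric varieties. They include flag varieties, symmetric varieties, reductive monoids and the spaces of complete quadrics. Over an algebraically closed field, the normal embeddings of a spherical homogeneous space are classified by colored fans. This was shown by Luna and Vust [LV] in characteristic zero and by Knop [Kno] in general. Other ground fields are treated by Huruguen [Hu] and Wedhorn [We], and non-reductive groups by Pezzini [Pe].

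For degenerations, arithmetic and tropical geometry, one needs this theory over a valuation ring. For tori, it is due to Mumford [KKMS, Chapter IV] over discrete valuation rings and to Gubler [Gu] and Gubler–Soto [GS] over valuation rings of rank one. Much less is known for non-abelian groups. Alexeev and Brion [AB] study degenerations over a field of characteristic zero, and Wedhorn [We] studies families all of whose fibres are spherical varieties. The spherical tropicalization of Tevelev–Vogiannou [TV] and Kaveh–Manon [KM] starts from a homogeneous space over a trivially valued field. To our knowledge, the normal models of a spherical homogeneous space have not been classified even over $\mathbb Z_p$.

We give such a classification over every non-trivially valued field $(K,v)$ with value group $\Gamma\subset\mathbb R$. Let $G$ be a split reductive group over the valuation ring $K^\circ$, with Borel subgroup $B$. Let $X$ be a *spherical homogeneous space* over $K$. This is a smooth geometrically integral variety on which, over $\overline K$, the group $G$ acts transitively and $B$ has an open orbit $X^\circ$. We assume neither a rational point nor good reduction. The irreducible components of $X\setminus X^\circ$ are the *colors*; they form a finite set $\mathcal D$ of prime divisors.

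The weights of the $B$-eigenfunctions in $F:=K(X)$ form a lattice $\Lambda$ with dual $N$. We choose eigenfunctions $f_\lambda$ of weight $\lambda$ with $f_{\lambda+\mu}=f_\lambda f_\mu$. Every eigenfunction has the form $f=af_\lambda$ with $a\in K^\times$, and it defines the linear form
$$(\omega,c)\mapsto\langle\lambda,\omega\rangle+c\,v(a)$$
on $N_{\mathbb R}\times\mathbb R$. A cone in $N_{\mathbb R}\times\mathbb R_+$ is *$\Gamma$-rational* if it is the set where finitely many eigenfunctions are non-negative. As in [GS], it is *$\Gamma$-admissible* if moreover it contains no line.

A real valuation $w$ of $F$ with $w|_K=c\,v$ and $c\ge0$ gives the point $\rho(w):=(\lambda\mapsto w(f_\lambda),\,c)$. This applies in particular to the colors, which we identify with their valuations. Let $\mathcal V$ be the set of those $w$ which are $G$-invariant (see 3.1).

**Theorem 1.** *The map $\rho$ identifies $\mathcal V$ with a $\Gamma$-rational cone in $N_{\mathbb R}\times\mathbb R_+$ which meets $N_{\mathbb R}\times\{1\}$.*

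The face $c=0$ is the classical valuation cone $\mathcal V_0$ of $X$. In general $\mathcal V$ is not $\mathcal V_0\times\mathbb R_+$ (Example 8.4).

The classification rests on the following form of Sumihiro's theorem [Su], in which no open orbit is required.

**Theorem 2.** *Let $\mathscr Y$ be a normal variety over $K^\circ$ with geometrically integral generic fibre and with an action of $G$. Every point has a $G$-stable open neighbourhood with an equivariant immersion into a projective space on which $G$ acts linearly. Every $G$-stable irreducible closed subset meets a $B$-stable affine open subset.*

A *model* of $X$ is a separated quasi-compact integral $G$-scheme over $K^\circ$ which contains $X$ as an open subset and is locally the normalization of a variety over $K^\circ$. Isomorphisms of models restrict to the identity on $X$. The models of finite type are exactly the normal $G$-varieties over $K^\circ$ containing $X$ as an open orbit.

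An *admissible colored cone* is a pair $(\sigma,\mathcal F)$, where $\sigma$ is a $\Gamma$-admissible cone and $\mathcal F\subset\mathcal D$, such that:

- $0\notin\rho(\mathcal F)$;
- $\sigma$ is generated by $\rho(\mathcal F)$ and finitely many elements of $\mathcal V$;
- the relative interior of $\sigma$ meets $\mathcal V$.

Its *colored faces* are the pairs $(\tau,\mathcal F\cap\rho^{-1}(\tau))$, where $\tau$ is a face of $\sigma$ whose relative interior meets $\mathcal V$. An *admissible colored fan* $\Sigma$ is a non-empty finite set of admissible colored cones, closed under colored faces, such that each element of $\mathcal V$ lies in the relative interior of at most one member. We write $|\Sigma|$ for the union of its cones. A *vertex* of $\Sigma$ is a point $(\omega,1)$ spanning a ray of $\Sigma$.

Here is our main result.

**Theorem 3.** *There is a canonical bijection $\Sigma\mapsto\mathscr Y_\Sigma$ between admissible colored fans and isomorphism classes of models of $X$. It has the following properties.*

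*(a) The orbits of $\mathscr Y_\Sigma$ correspond to the members of $\Sigma$, and the irreducible components of the special fibre correspond to the vertices.*

*(b) $\mathscr Y_\Sigma$ is universally closed over $K^\circ$ if and only if $\mathcal V\subset|\Sigma|$.*

*(c) $\mathscr Y_\Sigma$ is of finite type if and only if the valuation ring of every vertex is essentially of finite type over $K^\circ$. This always holds if $K$ is algebraically closed or $v$ is discrete. If $v$ is not discrete and the residue characteristic is zero, it holds if and only if all vertices lie in $N_\Gamma\times\{1\}$.*

If $G$ is a torus and $X=G_K$, there are no colors and $\mathcal V=N_{\mathbb R}\times\mathbb R_+$. Together with the toric finiteness criterion [Gu, Proposition 6.9], we recover the three main theorems of [GS].

In §8, we attach to a closed subvariety $Z$ of $X$ its tropical cone $\operatorname{Trop}(Z)\subset\mathcal V$. The next result extends the polyhedrality statement of the Bieri–Groves theorem and the tropical compactifications of [Gu] and [TV].

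**Theorem 4.** *There is an admissible colored fan $\Sigma$ without colors such that $|\Sigma|=\operatorname{Trop}(Z)$, the closure $\overline Z$ in $\mathscr Y_\Sigma$ is universally closed over $K^\circ$, and the action map $G\times\overline Z\to\mathscr Y_\Sigma$ is faithfully flat.*

The plan of §§5–7, and in particular the approximation of functions by eigenfunctions, comes from Knop [Kno]. Three additional difficulties arise over $K^\circ$. First, normalization need not be finite; this is dealt with in §2. Second, we need invariant theory over a non-noetherian ring, which we derive in §3 from the work of Franjou and van der Kallen [FK]. It leads in §4 to a proof of Theorem 2 without intersection theory. Third, if $\Gamma$ has rational rank greater than one, a cone spanned by $\Gamma$-rational points need not be $\Gamma$-rational, so admissibility has to be proved (Proposition 5.4). We do not treat valuations of higher rank or non-split groups.

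### Notation

We write $K^{\circ\circ}$ for the maximal ideal of $K^\circ$ and fix a non-zero $\pi\in K^{\circ\circ}$. We put $N_\Gamma:=\operatorname{Hom}(\Lambda,\Gamma)$. A variety over $K^\circ$ is an integral separated flat scheme of finite type. Products of schemes are taken over $K^\circ$.

The group $G$ and its Borel subgroup $B=TU$ come from split groups over $\mathbb Z$, denoted by the same letters. A $G$-module is a comodule over $\mathbb Z[G]$. We fix a basis $(e_i)$ of the free $\mathbb Z$-module $\mathbb Z[G]$ (see [Ja, II.1.1]). An *eigenvector* is a non-zero $U$-invariant weight vector.

## 2. Normal schemes over the valuation ring

In this section, we describe the normalization of a variety over $K^\circ$ by its divisors and decide when it is of finite type. For normal varieties, parts (a) and (b) of Proposition 2.3 are due to Knaf [Kna].

**2.1.** Let $F/K$ be a finitely generated field extension. A *normalized scheme* with function field $F$ is an integral separated quasi-compact $K^\circ$-scheme $\mathscr Y$ covered by open sets $\operatorname{Spec}A$, where $A$ is the integral closure of a finitely generated $K^\circ$-algebra with fraction field $F$. Its generic fibre is open and is a normal variety over $K$. A *prime divisor* of $\mathscr Y$ is either the closure of a prime divisor of the generic fibre or an irreducible component of the special fibre. In the second case, we call it *vertical*.

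**2.2.** Let $P$ be a projective variety over $K^\circ$ with function field $F$ of transcendence degree $d$. Its special fibre has dimension $d$, so there are $d+1$ forms of equal degree without common zero on it. Lifts of these forms define a finite surjective morphism $P\to\mathbb P^d_{K^\circ}$. Over a standard chart, we get a finite extension
$$C:=K^\circ[t_1,\dots,t_d]\subset A_1 .$$
Put $\mathfrak m:=K^{\circ\circ}C$. Then $C_{\mathfrak m}$ is the ring of the Gauss valuation, and $C=C_K\cap C_{\mathfrak m}$.

**Proposition 2.3.** *Let $\mathscr Y$ be a normalized scheme.*

*(a) There are finitely many vertical prime divisors $D$. The local ring at the generic point of each is the ring of a real valuation $v_D$ extending $v$.*

*(b) An element $f\in F$ is regular on a non-empty open set $\mathscr U$ if and only if $v_D(f)\ge0$ for all prime divisors $D$ meeting $\mathscr U$.*

*(c) Every point is the centre of a real valuation of $F$ whose restriction to $K$ is $v$ or trivial.*

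*Proof.* The claims are local, so we may assume $\mathscr Y=\operatorname{Spec}A$, where $A$ is the integral closure in $F$ of the ring $C$ from 2.2. By going-down, the minimal primes over $\mathfrak mA$ are the primes lying over $\mathfrak m$. The localizations at these primes are the finitely many extensions of $C_{\mathfrak m}$ to $F$. This proves (a).

If $v_D(f)\ge0$ for all $D$, then the minimal polynomial of $f$ has coefficients in $C_K\cap C_{\mathfrak m}$, so $f\in A$. Suppose that the inequality holds only for the divisors meeting $\operatorname{Spec}A_h$. The finitely many $D$ with $v_D(f)<0$ satisfy $v_D(h)>0$, so $h^nf\in A$ for large $n$. This proves (b).

Part (c) is classical for points of the generic fibre. Let $y$ lie in the special fibre. Its image in $\operatorname{Spec}C$ is the radical of a finitely generated ideal containing $\pi$. Let $I$ be the extension of this ideal to $A$. Then $y$ is a generic point of $V(I)$.

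The normalized blow-up $\mathscr Y'\to\mathscr Y$ of $I$ is surjective. Suppose that no vertical divisor of $\mathscr Y'$ lying over $V(I)$ has centre $y$. After shrinking $\mathscr Y$ around $y$, there is no such divisor at all. Then (b) shows that $I\mathcal O_{\mathscr Y'}$ is the unit ideal, contradicting surjectivity. ∎

**Proposition 2.4.** *A normalized scheme is of finite type if and only if the valuation rings of its vertical prime divisors are essentially of finite type over $K^\circ$.*

*Proof.* The condition is clearly necessary. For the converse, let $A$ be the integral closure of a finitely generated algebra $A_0$. By adding finitely many elements of $A$ to $A_0$, we may assume that $(A_0)_K=A_K$ and that the two rings have the same local rings at the centres of all vertical divisors of $\operatorname{Spec}A$. We apply 2.2 to a projective closure of $\operatorname{Spec}A_0$ and put
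$$A_1':=(A_1)_K\cap(A_1)_{\mathfrak m}.$$

By [RG, I.3.4.6], a finitely generated $C$-module without $K^\circ$-torsion is finitely presented. Hence the double dual $A_1^{**}\subset F$ of the $C$-module $A_1$ is finitely generated. It contains $A_1'$, because $C=C_K\cap C_{\mathfrak m}$. It is contained in $(A_1)_{\mathfrak m}$, because the latter is free over $C_{\mathfrak m}$. Thus
$$A_1'=\ker\bigl(A_1^{**}\to(A_1^{**}/A_1)\otimes K\bigr).$$
The image of this map is finitely presented, so $A_1'$ is a finite $C$-module.

If $\operatorname{Spec}(A_1)_h\subset\operatorname{Spec}A_0$, then Proposition 2.3(b) and the choice of $A_0$ show that $(A_1')_h$ is the normalization of $(A_1)_h$. Therefore $A$ is finite over $A_0$. ∎

**Proposition 2.5.** *Assume that $F/K$ is separable. Let $w$ be the valuation of a vertical prime divisor of a normalized scheme. If $v$ is discrete or $K$ is algebraically closed, then the ring of $w$ is essentially of finite type over $K^\circ$. If $v$ is not discrete and the residue characteristic is zero, this holds if and only if $w(F^\times)=\Gamma$.*

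*Proof.* Let $v$ be discrete and let $A$ be the normalization of the ring $A_1$ from 2.2. The base change of $A_1$ to the completion of $K^\circ$ is reduced and excellent. Its normalization is therefore finite, and it contains the base change of $A$. By faithfully flat descent, $A$ is finite over $A_1$.

Now let $\Gamma$ be dense. Datta [Da] shows that, in a finite extension of valued fields, the larger valuation ring is essentially of finite type over the smaller one if and only if there is no defect and the ramification index equals the initial index. For $w$ over the Gauss valuation, the initial index is $1$ by density. So the condition is that there is no defect and $w(F^\times)=\Gamma$.

In residue characteristic zero, there is never a defect. If $K$ is algebraically closed, there is none by the generalized stability theorem [Ku, Theorem 1.1], and $w(F^\times)=\Gamma$ because $\Gamma$ is divisible. ∎

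## 3. Invariant valuations

In this section and the next, $X$ is any smooth geometrically integral $K$-variety with an action of $G_K$, and $F=K(X)$. Models are defined as in the introduction. All action maps are denoted by $\alpha$. Since $G(K^\circ)$ may be too small to detect invariance, we use the generic point of $G$ instead.

**3.1.** We consider valuations $w$ of $F$ which are non-negative on $K^\circ$, with values in any totally ordered group. The fibres of $G$ are geometrically integral, so
$$w_G\Bigl(\sum f_i\otimes e_i\Bigr):=\min_i w(f_i)$$
defines a valuation of the function field of $G\times X$. We put $\bar w:=w_G\circ\alpha^*$ and call $w$ *invariant* if $\bar w=w$. The real-valued invariant valuations, including the trivial one, form the set $\mathcal V$.

The valuation $\bar w$ agrees with $w$ on $K$, and it is invariant. Indeed, if $\mu$ is the multiplication of $G$, then
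$$\bar{\bar w}=w_{G\times G}\circ(\mu\times1)^*\circ\alpha^*.$$
Moreover $w_{G\times G}\circ(\mu\times1)^*=w_G$, because $\mu^*$ is a split injection of $\mathbb Z$-modules.

**3.2.** For a point $x$ of a $G$-scheme, let $\bar x$ be the image under $\alpha$ of the generic point of $G\times\operatorname{Spec}\kappa(x)$. It is a generization of $x$ in the same fibre over $K^\circ$. We call $x$ *stable* if $\bar x=x$. If $w$ has centre $x$, then $\bar w$ has centre $\bar x$.

The *orbit* belonging to a stable point $y$ is the set $\{x\mid\bar x=y\}$. For an open set $\mathscr U$, the set $G\mathscr U:=\alpha(G\times\mathscr U)$ is open and $G$-stable.

**Lemma 3.3.**

*(a) We have $x\in G\mathscr U$ if and only if $\bar x\in\mathscr U$.*

*(b) The stable points of a model are the centres of the elements of $\mathcal V$. A $G$-stable open subset is determined by its stable points.*

*(c) If an equivariant birational map of integral separated $G$-schemes restricts to an isomorphism $\mathscr U\to\mathscr U'$, then it restricts to an isomorphism $G\mathscr U\to G\mathscr U'$.*

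*(d) If a prime divisor $D$ of a model does not meet $X$, then $v_D\in\mathcal V$.*

*Proof.* The involution $(g,y)\mapsto(g^{-1},gy)$ shows that $x\in G\mathscr U$ if and only if $\alpha^{-1}(\mathscr U)$ meets the irreducible set $G\times\operatorname{Spec}\kappa(x)$. This gives (a). Part (b) follows from Proposition 2.3(c), 3.1 and (a).

For (c), let $\varphi$ be the birational map. The morphism $(g,y)\mapsto g\varphi(y)$ on $G\times\mathscr U$ agrees generically with $\varphi\circ\alpha$. It therefore descends along the faithfully flat, finitely presented map $G\times\mathscr U\to G\mathscr U$. The same applies to $\varphi^{-1}$.

For (d), let $x$ be the generic point of $D$. Then $\bar x$ is a generization of $x$ in the same fibre and outside $X$, so $\bar x=x$. Hence $\bar v_D=a\,v_D$ for some $a>0$. Since $\bar v_D$ is invariant, $a=1$. ∎

**3.4.** Every line bundle on $X$ has a positive power which is $G_K$-linearizable [Su], [Br]. Let $L$ be linearized and let $s\in H^0(X,L)$ have coaction $\sum s_i\otimes e_i$. Then
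$$\langle s\rangle:=\sum_i K^\circ s_i$$
is the smallest $G$-submodule over $K^\circ$ containing $s$. It is free of finite rank. Its elements all vanish at a point $x$ if and only if $s$ vanishes at $\bar x$. The same holds on any $G$-scheme to which the linearized bundle and the section extend.

For non-zero sections $s,t$ of $L$, the definition of $\bar w$ gives
$$\bar w(t/s)=\min w\bigl(\langle t\rangle/s\bigr)-\min w\bigl(\langle s\rangle/s\bigr).\tag{1}$$
If $t\in\langle s\rangle$, then $\langle t\rangle\subset\langle s\rangle$. Hence
$$w(t/s)\ge0\quad\text{for all invariant }w\text{ and all }t\in\langle s\rangle.\tag{2}$$

**Proposition 3.5.**

*(a) If $R\to R'$ is a surjection of $G$-algebras, then every element of $R'^{\,U}$ has a power in the image of $R^U$.*

*(b) Let $R$ be a finitely generated graded $G$-algebra over $K^\circ$. There are homogeneous eigenvectors $t_1,\dots,t_r\in R$ such that $R'^{\,U}$ is integral over $K^\circ[t_1,\dots,t_r]$ for every $G$-algebra $R'\supset R$ which is integral over $R$.*

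*Proof.* Franjou and van der Kallen [FK] prove (a) for $G$-invariants over any base ring. They also prove that $G$-invariants preserve finite generation over a noetherian base. Both statements pass to $U$-invariants by the transfer isomorphism $R^U=(R\otimes\mathbb Z[G]^U)^G$, since $\mathbb Z[G]^U$ is finitely generated (see [FK]).

For (b), choose a graded $G$-subring $R_0\subset R$ which is finitely generated over $\mathbb Z$ and generates $R$ over $K^\circ$. Let $t_1,\dots,t_r$ be homogeneous eigenvectors generating $R_0^U$. Applying (a) to the surjection $R_0[x_a\mid a\in K^\circ]\to R$ shows that $R^U$ is integral over $K^\circ[t_1,\dots,t_r]$.

It remains to see that $R'^{\,U}$ is integral over $R^U$. By transfer, it suffices to prove this for $G$-invariants. Let $u\in R'^{\,G}$. By integrality, $u$ lies in the image of the map $R[x]\to R'[1/u]$ sending $x$ to $1/u$. Hence a power of $u$ equals $p(1/u)$ for some $p\in R^G[x]$. Clearing denominators gives an integral equation for $u$. ∎

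For graded algebras, we may pass to homogeneous components in (a). Thus a non-zero power of a homogeneous eigenvector which lifts does so to a homogeneous eigenvector.

**Lemma 3.6.** *Let $w$ be an invariant valuation and let $s\ne0$ be a section of a linearized line bundle. There are $n\ge1$ and an eigenvector $t\in\langle s\rangle^n$ with $w(t/s^n)=0$. In residue characteristic zero, we may take $n=1$.*

*Proof.* Let $R=\bigoplus_n\langle s\rangle^n$. By (2), the elements $t\in R_n$ with $w(t/s^n)>0$ span a $G$-stable homogeneous prime ideal $J$. The module $R_1/J_1$ is non-zero and finitely generated, so it has a maximal weight. A vector of this weight is an eigenvector, and a power of it lifts by Proposition 3.5(a).

If $\mathbb Q\subset K^\circ$, then $R_1\to R_1/J_1$ splits as a map of $G_{\mathbb Q}$-modules, and no power is needed. ∎

## 4. Proof of Sumihiro's theorem

We construct a projective $G$-variety from a section and finitely many functions. The same construction will produce the model of a colored cone in §6.

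**4.1.** Let $s\ne0$ be a section of a linearized line bundle $L$ on $X$. Let $a_1,\dots,a_m$ generate the field $F$ over $K$, and assume that all $a_js$ are global sections. We put
$$W:=\langle s\rangle+\sum_j\langle a_js\rangle,\qquad R:=\bigoplus_{n\ge0}W^n,\qquad P:=\operatorname{Proj}R .$$
Then $P$ is a $G$-stable closed subvariety of $\mathbb P(W)$ which is equivariantly birational to $X$. As $G$ is smooth, the action lifts to the normalization $P^\nu$. The open set $P^\nu_s$ where $s$ does not vanish is the spectrum of the integral closure of $K^\circ[W/s]$.

The following valuations are non-negative on this ring: those of the prime divisors of $X$ not contained in $\operatorname{div}(s)$, and, by (2), all $w\in\mathcal V$ with $w(a_j)\ge0$ for every $j$.

**Proposition 4.2.** *Let $y$ be a stable point of a model $\mathscr Y$. There are data as in 4.1 such that $GP^\nu_s$ is an open neighbourhood of $y$ in $\mathscr Y$. Moreover, there is a homogeneous eigenvector $t\in R$ of positive degree with $y\in P^\nu_t\subset GP^\nu_s$. If $\mathscr Y$ is of finite type, we can achieve $GP^\nu_s=GP_s$.*

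*Proof.* Let $\mathscr U=\operatorname{Spec}A$ be a neighbourhood of $y$, where $A$ is the integral closure of $K^\circ[a_1,\dots,a_m]$. In the finite type case, we choose the $a_j$ to generate $A$.

The inclusion $X\cap\mathscr U\to X$ is affine, so $X\setminus\mathscr U$ is the support of an effective divisor $E$. After replacing $E$ by a multiple, $L=\mathcal O(E)$ is linearized and all $a_js$ are global sections, where $s$ is the canonical section.

Let $D$ be a prime divisor meeting $\mathscr U$. If $D$ meets $X$, then it is not a component of $E$. Otherwise $v_D\in\mathcal V$ by Lemma 3.3(d), and $v_D(a_j)\ge0$. By 4.1 and Proposition 2.3(b), we get $W/s\subset A$. Hence $\mathscr U=P^\nu_s$, and $\mathscr U=P_s$ in the finite type case. Lemma 3.3(c) now gives the first and the last claim.

Let $w\in\mathcal V$ have centre $y$. Lemma 3.6 yields an eigenvector $t\in\langle s\rangle^n$ with $w(t/s^n)=0$, so $y\in P^\nu_t$. By 3.4 and Lemma 3.3(a), the module $\langle s\rangle$ vanishes outside $GP^\nu_s$. Therefore $P^\nu_t\subset GP^\nu_s$. ∎

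*Proof of Theorem 2.* Let $X$ be the smooth locus of the generic fibre. For a point $x$, we apply Proposition 4.2 to $\bar x$; a $G$-stable neighbourhood of $\bar x$ contains $x$. For the second claim, we apply it to the generic point of the closed subset. This point is stable, and $P^\nu_t$ is affine and $B$-stable. ∎

## 5. The colored cone of an orbit

From now on, $X$ is a spherical homogeneous space. Then $X^\circ$ is affine, eigenfunctions are units on $X^\circ$, and two eigenfunctions of the same weight are proportional. We will show that a neighbourhood of a stable point is determined by the divisors passing through it.

**Lemma 5.1.** *Let $w_0$ be an invariant valuation and let $0\ne f\in K[X^\circ]$. There are $n\ge1$ and an eigenfunction $f'$ with*
$$w_0(f')=n\,w_0(f),\qquad w(f')\ge n\,w(f)\quad\text{for all }w\in\mathcal V\cup\mathcal D .$$

*Proof.* Let $E=-\sum_{D\in\mathcal D}v_D(f)D$. After replacing $f$ by a power, $\mathcal O(E)$ is linearized. Its canonical rational section $s_E$ has a $B$-stable divisor, so it is an eigenvector by Rosenlicht's description of the units on $B\times X$.

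The section $s=fs_E$ is global and vanishes on no color. Take $t\in\langle s\rangle^n$ from Lemma 3.6 for $w_0$, and put $f'=t/s_E^n$. Then $f'/f^n=t/s^n$. This function has value $0$ at $w_0$, it is regular along the colors, and it is non-negative on $\mathcal V$ by (2). ∎

**Corollary 5.2.** *The map $\rho$ is injective on $\mathcal V$.*

*Proof.* If $w_0(f)<w_1(f)$ for some $f\in K[X^\circ]$, then Lemma 5.1 gives an eigenfunction with the same property. ∎

A *boundary divisor* of a model is a prime divisor not meeting $X^\circ$. There are finitely many, and their valuations lie in $\mathcal V\cup\mathcal D$ by Lemma 3.3(d). We identify them with their valuations. For a cone $\sigma$ and $\mathcal F\subset\mathcal D$, we put
$$A(\sigma,\mathcal F):=\{f\in K[X^\circ]\mid w(f)\ge0\text{ for all }w\in(\sigma\cap\mathcal V)\cup\mathcal F\}.$$
Every face of a $\Gamma$-rational cone is cut out by one eigenfunction which is non-negative on the cone, namely a product of some of the defining ones.

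**Lemma 5.3.** *Let $\mathscr U=\operatorname{Spec}A$ be an open subset of a model with $X^\circ\subset\mathscr U$. Let $\mathcal E$ be the set of boundary divisors meeting $\mathscr U$, and let $\mathcal F=\mathcal E\cap\mathcal D$. Assume that $\sigma$ is a $\Gamma$-rational cone such that an eigenfunction lies in $A$ if and only if it is non-negative on $\sigma$. Then:*

*(a) $\sigma$ contains no line, it is generated by $\rho(\mathcal E)$, and $0\notin\rho(\mathcal E)$.*

*(b) An element of $\mathcal V$ has a centre in $\mathscr U$ if and only if it lies in $\sigma$. Moreover, $A=A(\sigma,\mathcal F)$.*

*(c) Let $w\in\sigma\cap\mathcal V$, let $\tau$ be the smallest face containing $w$, and let $u\in\mathcal E\cup(\sigma\cap\mathcal V)$. The centre of $u$ specializes to the centre of $w$ if and only if $\rho(u)\in\tau$.*

*Proof.* By Proposition 2.3(b),
$$A=\{f\in K[X^\circ]\mid e(f)\ge0\text{ for all }e\in\mathcal E\}.\tag{3}$$
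In particular, Lemma 5.1 applied to an element of $A$ produces an eigenfunction in $A$.

(a) The eigenfunctions defining $\sigma$ lie in $A$, so $\rho(\mathcal E)\subset\sigma$. Some non-zero element of $A$ vanishes on all divisors in $\mathcal E$. By Lemma 5.1, so does some eigenfunction. Hence $0\notin\rho(\mathcal E)$, and by (3) every eigenfunction is a quotient of two eigenfunctions in $A$. It follows that $\sigma$ contains no line.

Suppose that an extremal ray $r$ of $\sigma$ does not meet $\rho(\mathcal E)$. Choose eigenfunctions $g$ cutting out $r$ and $h$ negative on $r\setminus\{0\}$. For large $n$, (3) gives $g^nh\in A$. But $g^nh$ is negative on $r\setminus\{0\}$, a contradiction.

(b) A valuation which is non-negative on $A$ lies in $\sigma$. Conversely, if $w\in\mathcal V$ is negative on an element of $A$, then it is negative on an eigenfunction in $A$, so $w\notin\sigma$. The formula for $A$ now follows from (3).

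(c) The specialization fails if and only if some $f\in A$ has $w(f)=0$ and $u(f)>0$. By Lemma 5.1, we may take $f$ to be an eigenfunction. Such an eigenfunction exists if and only if $\rho(u)\notin\tau$. ∎

For a stable point $y$, let $\mathcal E_y$ be the set of boundary divisors containing $y$. Let $\sigma_y$ be the cone generated by $\rho(\mathcal E_y)$, and let $\mathcal F_y=\mathcal E_y\cap\mathcal D$.

**Proposition 5.4.** *The pair $(\sigma_y,\mathcal F_y)$ is an admissible colored cone, and $\mathscr U_y:=\operatorname{Spec}A(\sigma_y,\mathcal F_y)$ is an open neighbourhood of $y$. An element of $\mathcal V$ has centre $y$ if and only if it lies in the relative interior of $\sigma_y$. The map $z\mapsto(\sigma_z,\mathcal F_z)$ is a bijection from the stable points of $\mathscr U_y$ to the colored faces of $(\sigma_y,\mathcal F_y)$.*

*Proof.* Let $\mathscr U=P^\nu_t=\operatorname{Spec}A$ be the neighbourhood from Proposition 4.2. It is $B$-stable, so it contains $X^\circ$. Take $t_1,\dots,t_r\in R$ from Proposition 3.5(b) and put
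$$g_j:=t_j^{\deg t}/t^{\deg t_j}\in A .$$
Let $\sigma\subset N_{\mathbb R}\times\mathbb R_+$ be the cone where all $g_j$ are non-negative. We check the hypothesis of Lemma 5.3. Since $\rho(\mathcal E)\subset\sigma$, an eigenfunction which is non-negative on $\sigma$ lies in $A$ by (3).

Conversely, let $f\in A$ be an eigenfunction. For large $m$, the eigenvector $u=ft^m$ is integral over $R$. As $X$ is normal, $u$ lies in the integral closure $R'$ of $R$ in $\bigoplus_nH^0(X,L^n)$. Integral closure commutes with smooth base change, so $R'$ is a $G$-algebra. Hence $u$ is integral over $K^\circ[t_1,\dots,t_r]$.

We expand an integral equation of degree $n$ into monomials and keep the terms with the same degree and weight as $u^n$. Each of them has the form $b\,u^n$ with $b\in K$. The coefficients $b$ of the non-leading terms add up to $-1$, so one of them has $v(b)\le0$. Thus a positive power of $u$ is a $K^\circ$-multiple of a monomial in the $t_j$. It follows that a positive power of $f$ is a $K^\circ$-multiple of a monomial in the $g_j$. So $f$ is non-negative on $\sigma$, and Lemma 5.3 applies.

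Let $w\in\mathcal V$ have centre $y$. By Lemma 5.3(a) and (c), $\sigma_y$ is the smallest face of $\sigma$ containing $w$, and $\mathcal E_y=\mathcal E\cap\rho^{-1}(\sigma_y)$. Hence $(\sigma_y,\mathcal F_y)$ is an admissible colored cone.

We invert an eigenfunction cutting out this face. The result is an affine neighbourhood of $y$ which meets exactly the boundary divisors in $\mathcal E_y$. By (3), Lemma 5.3 applies to it with the cone $\sigma_y$. Parts (b) and (c) of that lemma give the remaining claims. ∎

## 6. Proof of the classification

We first realize every admissible colored cone, and then we glue.

**Proposition 6.1.** *For every admissible colored cone $(\sigma,\mathcal F)$, there are data as in 4.1 such that $P^\nu$ is a model of $X$ with a stable point $y$ satisfying $(\sigma_y,\mathcal F_y)=(\sigma,\mathcal F)$.*

*Proof.* Let $\mathcal E_0$ be the union of $\mathcal F$ and a finite set of non-zero elements of $\mathcal V$, chosen so that $\rho(\mathcal E_0)$ generates $\sigma$. Let $A_0$ be the ring of all $f\in K[X^\circ]$ which are non-negative on $\mathcal E_0$.

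Let $g_1,\dots,g_r$ be eigenfunctions defining $\sigma$, including $\pi$. Their product $g$ is positive on $\sigma\setminus\{0\}$, so $K[X^\circ]=A_0[1/g]$. We may therefore choose generators $a_1,\dots,a_m\in A_0$ of the field $F$ which include the $g_i$.

Let $E$ be a sufficiently large and divisible multiple of $\sum_{D\in\mathcal D\setminus\mathcal F}D$. We apply 4.1 to the $a_j$ and the canonical section $s$ of $\mathcal O(E)$. Since $X$ is homogeneous, $W$ has no base point on $X$, and $P^\nu$ contains $X$ by Lemma 3.3(c). Thus $P^\nu$ is a model. The open set $\mathscr U=P^\nu_s=\operatorname{Spec}A$ contains $X^\circ$ and meets exactly the colors in $\mathcal F$.

By 4.1, we have $A\subset A_0$, so the eigenfunctions in $A$ are non-negative on $\sigma$. On the other hand, all $g_i$ lie in $A$, so $\rho(e)\in\sigma$ for every boundary divisor $e$ meeting $\mathscr U$. By (3), every eigenfunction which is non-negative on $\sigma$ lies in $A$. Hence Lemma 5.3 applies. We take for $y$ the centre of an element of $\mathcal V$ in the relative interior of $\sigma$. ∎

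**6.2.** We write $\mathscr Y_\sigma:=G\mathscr U_y$ for the resulting model, omitting $\mathcal F$ from the notation. By Proposition 5.4 and Lemma 3.3(c), it depends only on $(\sigma,\mathcal F)$. For the same reason, it is an open subset of every model having a stable point with this colored cone. Its stable points lie in $\mathscr U_y$ by Lemma 3.3(a), so they correspond to the colored faces of $(\sigma,\mathcal F)$.

*Proof of Theorem 3.* Let $\mathscr Y$ be a model. The sets $G\mathscr U_y$ cover $\mathscr Y$, and finitely many of them suffice. Hence there are only finitely many stable points. A valuation has at most one centre, so Proposition 5.4 shows that the pairs $(\sigma_y,\mathcal F_y)$ are distinct and form an admissible colored fan. If two models have the same fan, then by 6.2 the identity of $X$ extends to morphisms in both directions. So the models are isomorphic.

Conversely, let $\Sigma$ be an admissible colored fan. We glue $\mathscr Y_\sigma$ and $\mathscr Y_{\sigma'}$ along the union $\mathscr W$ of the $\mathscr Y_\tau$, where $\tau$ ranges over their common colored faces. The triple overlaps match because they have the same stable points. The cocycle condition holds because all maps are the identity on $X$. We get an integral quasi-compact $G$-scheme $\mathscr Y_\Sigma$.

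To prove that it is separated, let $\mathscr Z$ be the normalization of the closure of $X$ in $\mathscr Y_\sigma\times\mathscr Y_{\sigma'}$. This is a model. A stable point $z$ of $\mathscr Z$ is the centre of some $w\in\mathcal V$. Then $w$ lies in the relative interior of a colored face of $\sigma$ and of a colored face of $\sigma'$. These colored faces agree, so the first projection maps $z$ into $\mathscr W$. By Lemma 3.3(b), it maps all of $\mathscr Z$ into $\mathscr W$. Hence the graph of the gluing map is closed. Thus $\mathscr Y_\Sigma$ is a model, and its fan is $\Sigma$.

(a) The statement on orbits has just been proved. The generic point of a vertical divisor lies on no other boundary divisor, so its cone is a ray spanned by a vertex. Conversely, if $\sigma_y$ is such a ray, then $\mathcal E_y$ contains a vertical divisor. Its valuation lies in the relative interior of $\sigma_y$, so its generic point is $y$.

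(b) If $\mathscr Y_\Sigma$ is universally closed, then every element of $\mathcal V$ has a centre and hence lies in $|\Sigma|$. Conversely, assume $\mathcal V\subset|\Sigma|$. Each $\mathscr Y_\sigma$ is open in the normalization of a projective variety $P_\sigma$. Let $\mathscr Z$ be the normalization of the closure of $X$ in $\prod_\sigma P_\sigma$. The preimages of the $\mathscr Y_\sigma$ contain all stable points of $\mathscr Z$, so they cover it. We get a dominant morphism $\mathscr Z\to\mathscr Y_\Sigma$. Since $\mathscr Z$ is universally closed over $K^\circ$, this morphism is surjective, and $\mathscr Y_\Sigma$ is universally closed.

(c) The first two statements follow from (a) and Propositions 2.4 and 2.5. Let the residue characteristic be zero and let $w=(\omega,1)$ be a vertex. Every non-zero $f\in K[X^\circ]$ is a quotient $s/s'$ of sections of a linearized line bundle, where $s'$ is an eigenvector. By Lemma 3.6 with $n=1$, the number $w(f)$ is the value of an eigenfunction. Hence $w(F^\times)=\Gamma+\omega(\Lambda)$, and Proposition 2.5 gives the last statement. ∎

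## 7. The valuation cone

So far, we have only used that $\mathcal V$ is a subset of $N_{\mathbb R}\times\mathbb R_+$. We now show that it is convex and then deduce from Theorem 3 that it is polyhedral. We fix a section $s_0$ of a linearized line bundle $L$ whose zero set is $X\setminus X^\circ$. It is an eigenvector.

**Proposition 7.1.** *The set $\mathcal V$ is a convex cone.*

*Proof.* It is stable under non-negative scalars. Let $u=(\omega,c)$ be the sum of two elements of $\mathcal V$. We view $u$ as a real-valued homomorphism on the group of eigenfunctions. Every eigenfunction has the form $t/s_0^n$ for an eigenvector $t\in H^0(X,L^n)$, and we put $u(t):=u(t/s_0^n)$. By (2), homogeneous eigenvectors satisfy
$$t\in\langle t_1\rangle\cdots\langle t_m\rangle\ \Longrightarrow\ u(t)\ge u(t_1)+\dots+u(t_m).\tag{4}$$

Let $A\subset F$ be the $K^\circ$-algebra generated by the modules $\langle t\rangle/s_0^{\deg t}$ with $u(t)\ge0$. Let $I$ be the ideal generated by those with $u(t)>0$. We claim that $I\ne A$.

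Otherwise $s_0^n\in M_1+\dots+M_q$ for some $n$, where each $M_i\subset H^0(X,L^n)$ is a product as in (4) with positive right-hand side. We apply Proposition 3.5(a) to the surjection
$$\bigoplus_{\beta\in\mathbb Z_+^q}M_1^{\beta_1}\cdots M_q^{\beta_q}\longrightarrow\bigoplus_{m\ge0}(M_1+\dots+M_q)^m .$$
For some $m\ge1$, it gives $s_0^{nm}=\sum t_\beta$, where $|\beta|=m$ and $t_\beta\in M_1^{\beta_1}\cdots M_q^{\beta_q}$ is an eigenvector of the same weight as $s_0^{nm}$. Write $t_\beta=a_\beta s_0^{nm}$ with $a_\beta\in K^\times$. By (4), we have $c\,v(a_\beta)=u(t_\beta)>0$. This contradicts $\sum a_\beta=1$, and the claim follows.

By Chevalley's extension theorem, there is a valuation $w$ of $F$ which is non-negative on $A$ and positive on $I$. By (1), an eigenfunction $f$ has $\bar w(f)\ge0$ if $u(f)\ge0$, and $\bar w(f)>0$ if $u(f)>0$. So $u$ induces an order embedding into $\mathbb R$ of the group of $\bar w$-values of eigenfunctions. By Lemma 5.1, every value of $\bar w$ has a positive multiple in this group. The embedding therefore extends to the whole value group, and $\bar w$ becomes an element of $\mathcal V$ with $\rho(\bar w)=u$. ∎

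**7.2.** Let $P$ be a projective $G$-variety equivariantly birational to $X$, for example from Proposition 6.1. The module $\langle s_0\rangle$ defines a morphism $X\to\mathbb P(\langle s_0\rangle)$. Let $Q$ be the closure of $X$ in $P\times\mathbb P(\langle s_0\rangle)$.

Consider any model dominating $Q$. The sections in $\langle s_0\rangle$ of the pull-back of $\mathcal O(1)$ have no common zero. By 3.4, $s_0$ vanishes at no stable point. Since $s_0$ vanishes on every color, the fan of the model has no colors.

*Proof of Theorem 1.* Injectivity is Corollary 5.2. Let $\Sigma$ be the fan of the normalization of $Q$. By Theorem 3(b), we have $\mathcal V\subset|\Sigma|$. By 7.2, each cone of $\Sigma$ is generated by elements of $\mathcal V$. Proposition 7.1 now gives $\mathcal V=|\Sigma|$, so $\mathcal V$ is a convex polyhedral cone.

Its linear span and the spans of its facets are spans of faces of cones in $\Sigma$. They are therefore cut out by eigenfunctions, and $\mathcal V$ is $\Gamma$-rational. Finally, if $w$ is any real valuation of $F$ extending $v$, then $\bar w\in N_{\mathbb R}\times\{1\}$. ∎

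## 8. Tropicalization

We now apply the classification to points and subvarieties of $X$. The use of the Hilbert scheme in the proof of Theorem 4 goes back to Tevelev; we follow the approach of [Gu] and [TV].

**8.1.** Let $K'/K$ be a field extension with a real valuation which is non-negative on $K^\circ$, and let $x\in X(K')$. The orbit map $G_{K'}\to X$ is dominant. We define $\operatorname{trop}(x)$ as the restriction to $F$ of the Gauss valuation of $K'(G)$. The computation in 3.1 shows that $\operatorname{trop}(x)\in\mathcal V$.

This valuation does not change if we extend $K'$ or translate $x$ by $G(K'^\circ)$. If $K'=F$ carries a valuation $w\in\mathcal V$, then the tautological point has tropicalization $w$.

For a closed subvariety $Z$, let $\operatorname{Trop}(Z)$ be the set of all $\operatorname{trop}(x)$ with $x\in Z(K')$, for all such $K'$. Its slice at $c=1$ is the image of the Berkovich space of $Z$.

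**Lemma 8.2.** *The point $x$ lies in $\mathscr Y_\Sigma(K'^\circ)$ if and only if $\operatorname{trop}(x)\in|\Sigma|$.*

*Proof.* Let $K''=K'(G)$ with the Gauss valuation, and let $g\in G(K''^\circ)$ be the generic element. The point $x$ is integral over $K'$ if and only if it is integral over $K''$, and this holds if and only if $gx$ is integral. The last condition says that $\operatorname{trop}(x)$ has a centre on $\mathscr Y_\Sigma$. ∎

*Proof of Theorem 4.* Choose a projective $K^\circ$-scheme $\overline G$ containing $G$ as an open subset such that left translation extends to a linear action. For example, take the closure of $G$ in $\mathbb P(\operatorname{End}(V)\oplus K^\circ)$ for a faithful representation $V$.

Let $S\subset G\times X$ be the image of $G\times Z$ under $(g,z)\mapsto(g,gz)$. It is stable under the diagonal action. By generic flatness and homogeneity, its closure in $\overline G\times X$ is flat over $X$. This gives an equivariant morphism from $X$ to a projective Hilbert scheme $H$ of $\overline G$ over $K^\circ$. Let $\mathscr Y$ be the normalization of the closure of $X$ in $Q\times H$. It is a universally closed model, and its fan has no colors by 7.2. Let $\overline Z$ be the closure of $Z$ in $\mathscr Y$.

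The universal family induces a closed subscheme of $G\times\mathscr Y$ which is flat and of finite presentation over $\mathscr Y$. By flatness, it is the closure of $S$. The automorphism $(g,y)\mapsto(g,gy)$ identifies $G\times\overline Z$ with it. Hence the action map $G\times\overline Z\to\mathscr Y$ is flat and of finite presentation. Its image is a $G$-stable open subset $\mathscr Y_\Sigma$ containing $\overline Z$. The fan $\Sigma$ has no colors, so $|\Sigma|\subset\mathcal V$.

Since $\overline Z$ is universally closed, Lemma 8.2 gives $\operatorname{Trop}(Z)\subset|\Sigma|$. Conversely, let $w\in|\Sigma|$ have valuation ring $F^\circ$. The tautological point lies in $\mathscr Y_\Sigma(F^\circ)$. Its preimage in $G\times\overline Z$ is faithfully flat and of finite type over $F^\circ$.

This preimage has an integral point over some real-valued extension $K'$ of $(F,w)$. This is clear if $w$ is trivial. Otherwise we apply Proposition 2.3(a) to the normalization of a component meeting the special fibre. So the tautological point equals $gz$ with $g\in G(K'^\circ)$ and $z\in Z(K')$. Hence $w=\operatorname{trop}(z)$. ∎

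We also obtain a Cartan decomposition in all characteristics. For Laurent series over $\mathbb C$, results of this kind go back to [LV].

**Corollary 8.3.** *If $K$ is algebraically closed, then $\operatorname{trop}$ induces a bijection*
$$G(K^\circ)\backslash X(K)\longrightarrow\mathcal V\cap(N_\Gamma\times\{1\}).$$

*Proof.* We use that every faithfully flat $K^\circ$-scheme of finite type has a section. For $x\in X(K)$, the valuation $\operatorname{trop}(x)$ has values in $\Gamma$, so the map is well defined.

Let $w\in\mathcal V\cap(N_\Gamma\times\{1\})$. Its ray is an admissible colored cone. The associated model $\mathscr Y$ is of finite type, its generic fibre is $X$, and its special fibre is non-empty. By Lemma 8.2, we have $\mathscr Y(K^\circ)=\operatorname{trop}^{-1}(w)\cap X(K)$. This set is non-empty, which proves surjectivity.

For $x\in\mathscr Y(K^\circ)$, the orbit map $G\to\mathscr Y$ is dominant and sends the generic point of the special fibre of $G$ to the centre of $w$. The local ring there is a valuation ring, so the map is flat at the generic points of both fibres. By equivariance, it is flat everywhere. Its image is $G$-stable and open and contains both stable points, so it is all of $\mathscr Y$. The fibre over any $x'\in\mathscr Y(K^\circ)$ therefore has a section $g$, and $x'=gx$. ∎

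**Example 8.4.** Let $\operatorname{char}K\ne2$ and $G=\mathrm{SL}_2$. Let $X$ be the space of binary forms $a_0x^2+a_1xy+a_2y^2$ with discriminant $d\in K^\times$. The lattice $\Lambda$ is generated by the weight of $a_0$, and the tropicalization of a form takes the value $\min_i v(a_i)$ on $a_0$. The equation $a_1^2-4a_0a_2=d$ and the forms $tx^2+\sqrt d\,xy$ show that
$$\mathcal V=\{(\omega,c)\in\mathbb R\times\mathbb R_+\mid 2\omega\le c\,v(d)\}.$$
If $v(d)\notin2\Gamma$, then no choice of the functions $f_\lambda$ turns this cone into $\mathcal V_0\times\mathbb R_+$.
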